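\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\w}{\mathsf{w}}
\renewcommand{\u}{\mathsf{u}}
\renewcommand{\v}{\mathsf{v}}
\newcommand{\hex}{\mathsf{hex}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\BS}{\mathrm{BS}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Kazhdan--Lusztig polynomials and standard masks]{Kazhdan--Lusztig polynomials and standard masks for arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
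Deodhar expressed the Kazhdan--Lusztig polynomials $P_{x,w}(q)$ as generating functions of recursively constructed sets of masks. Jones described such sets directly when $w$ is a maximally-clustered hexagon-avoiding permutation. We give a non-recursive description for every reduced expression in every Coxeter group. Whether a mask for $x$ is kept is decided by linear algebra on the masks for $x$ alone, with coefficients given by heights of roots. On Jones's expressions the rule selects exactly his masks. We also extend his pattern rule to permutations with isolated hexagons, and show that no pattern rule of bounded width covers all $[321]$-avoiding permutations.
\end{abstract}

\keywords{Kazhdan--Lusztig polynomial, mask, defect, Soergel bimodule, 321-hexagon, maximally-clustered.}
\maketitle

\section{Introduction}\label{s:intro}

The Kazhdan--Lusztig polynomials \cite{KL} of any Coxeter group have nonnegative coefficients \cite{EW}, and it is an old problem to say what these coefficients count. General closed formulas such as Brenti's \cite{Br} involve signs. Deodhar \cite{D} showed that, given nonnegativity, the polynomials $P_{x,w}(q)$ count the members of a \emph{bounded admissible} set of masks on a reduced expression for $w$. His sets come from a recursion through Bruhat order, with arbitrary choices along the way.

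Direct descriptions have been found for special $w$. Billey and Warrington \cite{BW} proved that all masks may be used exactly when the permutation $w$ is 321-hexagon-avoiding, and Billey and Jones \cite{BJ} treated the same question in the other finite Weyl groups. Jones \cite{J} handled the maximally-clustered hexagon-avoiding permutations, and Jones and Woo \cite{JW} the cograssmannian ones. Agrawal and Sotirov \cite{AS} reached further pattern classes with a more general kind of mask. For arbitrary $w$, Libedinsky and Williamson \cite{LW} recast the choice of masks as a problem in linear algebra. The maps in their problem are built from recursively defined projectors between Soergel bimodules.

Here we remove all the hypotheses from Jones's theorem. For any reduced expression in any Coxeter group we define a set of \emph{standard} masks, and prove that it is bounded and admissible. The definition involves no choices and no previously computed polynomial or projector. To test a mask for $x$ one needs only the other masks for $x$, and not the Bruhat interval $[x,w]$. As far as we know, no description of this kind has been given before, even for symmetric groups.

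Our test is a rank computation, so it is less simple than Jones's forbidden pattern. Some loss of simplicity is unavoidable, since we prove that patterns of bounded width cannot suffice. For permutations the test takes time polynomial in $l(w)$ and the number of masks for $x$. We do not know whether some bounded admissible set can always be tested in time polynomial in $l(w)$ alone. Our proof uses \cite{EW} and Williamson's local hard Lefschetz theorem \cite{W}, so it is not a new proof of nonnegativity.

The rest of Section~\ref{s:intro} collects the results that we use. Section~\ref{s:main} defines the standard masks and states the main theorem, which is proved in Section~\ref{s:proof}. Section~\ref{s:patterns} concerns pattern rules. There we recover Jones's rule, extend it past the hexagon, and prove the impossibility result.

\subsection{Background}

Let $(W,S)$ be a Coxeter system with length function $l$ and Bruhat order $\leq$. Only finitely many generators matter for a given element, so we take $S$ finite. As in \cite{S,EW,W}, let $\mathfrak{h}$ be a real vector space of least dimension with linearly independent simple roots $\alpha_s \in \mathfrak{h}^*$ and linearly independent simple coroots $\alpha_s^\vee \in \mathfrak{h}$ satisfying $\alpha_s(\alpha_{s'}^\vee) = -2\cos(\pi/m_{ss'})$. Choose $\omega_s \in \mathfrak{h}^*$ with $\omega_s(\alpha_{s'}^\vee) = \delta_{ss'}$, and $\rho^\vee \in \mathfrak{h}$ with $\alpha_s(\rho^\vee)=1$ for all $s$.

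Let $R$ be the ring of polynomial functions on $\mathfrak{h}$, and let $\hgt : R \to \R$ be evaluation at $\rho^\vee$. For a root $\beta$, the number $\hgt(\beta)$ is the usual \emph{height}, the sum of the coefficients of $\beta$ in the simple roots. It is never zero. For a permutation $y$ we have $\hgt(y\alpha_{s_a}) = y(a+1)-y(a)$.

\subsection{Deodhar's Theorem}

Let $\w = \w_1 \cdots \w_k$ be an expression, not necessarily reduced. We write $\w[j]$ for its first $j$ letters, and $\w^{(i)}$ for the result of deleting its $i$th letter. A \emph{mask} is a vector $\s \in \{0,1\}^k$. Put $\w^{\s[j]} = \w_1^{\s_1} \cdots \w_j^{\s_j} \in W$ and $\w^\s = \w^{\s[k]}$. Let $\Sm$ be the set of all masks. Those with $\w^\s = x$ are the \emph{masks for $x$}, and they form the set $\Sm_x = \Sm_x(\w)$.

Position $j$ is a \emph{defect} of $\s$ if $\w^{\s[j-1]}\w_j < \w^{\s[j-1]}$. Let $D(\s)$ be the set of defects and $d(\s) = |D(\s)|$. A defect is a \emph{zero-defect} or a \emph{one-defect} according to its mask value. Any other position with value $0$ is a \emph{plain-zero}. Counting the changes in length gives
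\begin{equation}\label{e:count}
k - l(\w^\s) - d(\s) = \#\{\text{plain-zeros}\} + \#\{\text{one-defects}\}.
\end{equation}

Let $T_x$ and $C'_w = q^{-l(w)/2}\sum_x P_{x,w}(q)T_x$ be the standard and Kazhdan--Lusztig bases of the Hecke algebra. For $\E \subset \Sm$, set
\[ C(\E) = q^{-k/2}\sum_{\s \in \E} q^{d(\s)} T_{\w^\s}. \]
Appending a letter $s$ with unrestricted mask value multiplies $C(\E)$ on the right by $C'_s$. In particular \cite{D},
\begin{equation}\label{e:product}
C(\Sm) = C'_{\w_1} \cdots C'_{\w_k}.
\end{equation}

Now let $\w$ be a reduced expression for $w$. A mask other than $(1,\dots,1)$ is \emph{proper}, and its first zero is necessarily plain. The set $\E$ is \emph{admissible} if it contains $(1,\dots,1)$, it is stable under changing the last mask value, and $C(\E)$ is bar-invariant. It is \emph{bounded} if each of its proper masks has
\[ \delta(\s) := k - l(\w^\s) - 2d(\s) = \#\{\text{plain-zeros}\} - \#\{\text{zero-defects}\} \geq 1. \]

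\begin{theorem}[\cite{D}]\label{t:deodhar}
If $\E$ is bounded and admissible, then $C(\E) = C'_w$.
\end{theorem}

\subsection{Maximally clustered elements}

A permutation is \emph{maximally clustered} if it avoids $[3421]$, $[4312]$ and $[4321]$. Such a permutation is \emph{hexagon-avoiding} if it also avoids $[46718235]$, $[46781235]$, $[56718234]$ and $[56781234]$.

Every maximally clustered permutation has a \emph{contracted} expression; see \cite{J}. This is a reduced expression containing disjoint consecutive factors
\[ s_{m+1} \cdots s_{m+p}\, s_{m+p+1}\, s_{m+p} \cdots s_{m+1}, \]
called \emph{braid clusters}, whose parameters $p$ add up to the number of $[321]$ instances. The three middle letters of a cluster form its \emph{central braid}. A mask is \emph{{\tt 10*}-avoiding} if its values on no central braid begin with $1,0$.

\begin{theorem}[\cite{J}]\label{t:jones}
In a contracted expression, the generators of a braid cluster occur nowhere outside that cluster. If the permutation is hexagon-avoiding, then the {\tt 10*}-avoiding masks form a bounded admissible set.
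\end{theorem}

The case without braid clusters is due to Billey and Warrington \cite{BW}. They also showed that $\Sm$ is not bounded when a $[321]$-avoiding permutation contains one of the four hexagon patterns.

\subsection{Soergel bimodules}

Grade $R$ with $\mathfrak{h}^*$ in degree $2$, and write $M(m)^i = M^{i+m}$ for shifts. Maps have degree zero, and juxtaposition of bimodules means tensor product over $R$. Let
\[ B(s) = R \otimes_{R^s} R\,(1), \qquad \BS(\w) = B(\w_1)\cdots B(\w_k), \]
and let $B(y)$ be the indecomposable self-dual Soergel bimodule of $y \in W$. The \emph{stalk} $B_x$ and \emph{costalk} $B^!_x$ of a Soergel bimodule $B$ are its largest quotient and largest submodule on which $br = x(r)b$ for all $r \in R$. We need four facts. The first three are due to Soergel \cite{S} and Elias--Williamson \cite{EW}, and the last is \cite[Theorem 1.1]{W}.

\begin{enumerate}
\item[(S1)] The bimodule $\BS(\w)$ is a direct sum of bimodules $B(y)(m)$. The multiplicity of $B(y)(m)$ is the coefficient of $q^{m/2}C'_y$ in \eqref{e:product}, and is unchanged by $m \mapsto -m$. If $ys>y$, then $B(y)B(s)$ is the direct sum of $B(ys)$ and of bimodules $B(z)$ with $z<y$.
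\item[(S2)] Every map $B(y)(m) \to B(z)$ with $m \geq 0$ is zero, unless $m=0$ and $y=z$. In that case it is a scalar.
\item[(S3)] The left $R$-modules $B(y)_x$ and $B(y)^!_x$ are free. The coefficient of $q^d$ in $P_{x,y}$ is the number of generators of degree $2d-l(y)$ in the first, and of degree $l(y)-2d$ in the second. The natural map $B(y)^!_x \to B(y)_x$ becomes an isomorphism when the roots are inverted.
\item[(S4)] Map $R$ to $\R[\zeta]$ by $\lambda \mapsto \hgt(\lambda)\zeta$ for $\lambda \in \mathfrak{h}^*$. Let $H$ be the cokernel of $\R[\zeta] \otimes_R B(y)^!_x \to \R[\zeta] \otimes_R B(y)_x$. Then $\zeta^i : H^{-1-i} \to H^{-1+i}$ is an isomorphism for all $i \geq 0$.
\end{enumerate}

\section{Main Result}\label{s:main}

Fix an expression $\w$ of length $k$ and an element $x$. To a mask $\s$ and a position $j$ we attach the numbers
\[ h_j(\s) = \hgt\bigl(\w^{\s[j]}\alpha_{\w_j}\bigr), \qquad t_j(\s) = \sum_{i<j,\ \w_i = \w_j} \s_i\, h_i(\s). \]
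Let $V_x$ be the space of real functions on $\Sm_x$, with the nondegenerate form
\[ \langle f,g \rangle = \sum_{\s \in \Sm_x} \frac{f(\s)\,g(\s)}{h_1(\s) \cdots h_k(\s)}. \]
Let $F_d = F_d(\w) \subset V_x$ consist of the functions given by polynomials of degree at most $d$ in $t_1,\dots,t_k$, with $F_d = 0$ for $d<0$.

\begin{definition}\label{d:obstruction}
Let $1 \leq i<j \leq k$. An \emph{$(i,j)$-face} is the set of masks in $\Sm_x$ that have $\s_i = 0$ and have prescribed values in all positions after $j$. Take such a face, an integer $d \geq 0$ and a function $f \in F_d$. Let $g$ equal $h_i f$ on the face and $0$ elsewhere. We call $g$ an \emph{obstruction} if it is orthogonal to $F_d$. Let $K_x \subset V_x$ be the span of all obstructions.
\end{definition}

For sets of positions, write $D \prec D'$ if the largest element of their symmetric difference lies in $D'$. A mask for $x$ is determined by its defect set, so this totally orders $\Sm_x$. Put $m_D = \prod_{j \in D} t_j$. By Lemma~\ref{l:basis} below, the monomials $m_{D(\s)}$ with $\s \in \Sm_x$ form a basis of $V_x$.

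\begin{definition}\label{d:standard}
Expand a nonzero $g \in V_x$ in this basis. Among the masks that occur, keep those with the most defects. The first of these in the order $\prec$ is the \emph{leading mask} of $g$. A mask for $x$ is \emph{standard} if it is not the leading mask of any element of $K_x$.
\end{definition}

In other words, write a spanning set of obstructions as the rows of a matrix, with columns sorted by decreasing number of defects and then by $\prec$. The standard masks index the columns without a pivot.

\begin{theorem}\label{t:main}
Let $\w$ be a reduced expression for an element $w$ of any Coxeter group. The set $\E_\w$ of standard masks on $\w$ is bounded and admissible. For every $x \in W$,
\[ P_{x,w}(q) = \sum_{\substack{\s \in \E_\w \\ \w^\s = x}} q^{d(\s)}, \qquad\text{and so}\qquad C'_w = q^{-l(w)/2}\sum_{\s \in \E_\w} q^{d(\s)}T_{\w^\s}. \]
\end{theorem}

The standard masks also have properties that boundedness and admissibility do not guarantee.

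\begin{theorem}\label{t:properties}
Let $\w$ be a reduced expression of length $k$.
\begin{enumerate}
\item If $\s$ is standard on $\w$, then $(\s_1,\dots,\s_j)$ is standard on $\w[j]$ for all $j$.
\item If $x \leq y$, then the defect set of any standard mask for $y$ is also the defect set of a standard mask for $x$.
\item In symmetric groups, the standard masks for $x \leq w$ can be listed in time polynomial in $k$ and $|\Sm_x|$.
\item If $\w$ is a contracted expression for a maximally clustered permutation, then every standard mask is {\tt 10*}-avoiding. If the permutation is also hexagon-avoiding, then the standard masks are exactly the {\tt 10*}-avoiding masks.
\end{enumerate}
\end{theorem}

Part (2) realizes the known coefficientwise inequality $P_{y,w} \leq P_{x,w}$ \cite{BM,P} by an inclusion of sets. In part (3), note that $\Sm_x$ can be exponentially smaller than the interval $[x,w]$.

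\begin{example}
Let $\w = s_1s_2s_1$ and $x=1$. The masks are $000$ and $101$, with heights $(1,1,1)$ and $(-1,2,1)$. Together they form the $(2,3)$-face, and $\langle h_2,1\rangle = 1 + \frac{2}{-2} = 0$. So $h_2 = 1-t_3$ is an obstruction. Its leading mask is $101$, the {\tt 10*}-instance.

For $\w = s_2s_1s_3s_2$ and $x=1$, the masks $0000$ and $1001$ have heights $(1,1,1,1)$ and $(-1,2,2,1)$. Now $\langle h_2,1\rangle = \langle h_3,1\rangle = \frac12$, and there is no nonzero obstruction. Both masks are standard, giving $P_{1,w} = 1+q$.
\end{example}

\begin{example}
In type $D_4$ with central generator $s_0$, take $\w = s_1s_2s_3s_0s_1s_2s_3$ and $x = s_1s_2s_3$. The masks for $x$ are $(a,b,c,0,1-a,1-b,1-c)$ with $a,b,c \in \{0,1\}$. We have $(t_5,t_6,t_7) = (-a,-b,-c)$ and $h_4 = 1+a+b+c$, while the other heights multiply to $-(-1)^{a+b+c}$.

The $(4,5)$-faces show that $h_4$, $h_4b$, $h_4c$ and $h_4bc$ lie in $K_x$. This excludes the four masks with $a=1$. The $(4,7)$-face gives the obstruction $h_4a$, and
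\[ h_4(b+c-a) = 2bc + 2(b+c-a) \]
excludes the mask with $(a,b,c) = (0,1,1)$. The three remaining masks account for $P_{x,w} = 1+2q$.
\end{example}

\section{Proof of the main theorem}\label{s:proof}

We first identify $V_x$ with a specialized stalk of $\BS(\w)$. We then use (S4) to show that the radicals of the spaces $F_d$ detect the positively shifted summands of $\BS(\w)$. Finally, we show that such summands, taken for expressions with a letter deleted, generate a complement to $B(w)$. Expressions need not be reduced until Lemma~\ref{l:facets}.

For a Soergel bimodule $B$, let $V_x(B) = \R \otimes_R B_x$, where $R$ acts on $\R$ through $\hgt$. Let $A_a(B)$ and $G_a(B)$ be the images in $V_x(B)$ of the parts of degree at most $a$ of $B_x$ and of $B_x^!$, respectively. These are additive functors of $B$. By (S3), their dimensions are the numbers of generators of degree at most $a$ in the stalk and in the costalk.

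The bimodule $\BS(\w)$ is a commutative ring spanned by tensors $f_0 \otimes \cdots \otimes f_k$. We say that an element of degree $2d-k$ has \emph{polynomial degree} $d$. Each mask gives a ring homomorphism to $R$,
\[ \ev_\s(f_0 \otimes \cdots \otimes f_k) = \prod_{j=0}^k \w^{\s[j]}(f_j). \]
Let $\hat b \in V_x$ be the function $\s \mapsto \hgt(\ev_\s b)$. The map $b \mapsto \hat b$ factors through $V_x(\BS(\w))$. Since $s\omega_s = \omega_s - \alpha_s$ and the other generators fix $\omega_s$,
\begin{equation}\label{e:t}
\s_jh_j(\s) = \hgt\bigl(\w^{\s[j]}\omega_{\w_j} - \w^{\s[j-1]}\omega_{\w_j}\bigr), \qquad t_j(\s) = \hgt\bigl(\w^{\s[j-1]}\omega_{\w_j} - \omega_{\w_j}\bigr).
\end{equation}
So both of these functions come from elements of polynomial degree $1$ that do not depend on $x$. We write $\tilde t_j$ for the element giving $t_j$.

Triangular bases like the one in the next lemma go back to H\"arterich \cite{H}; see also \cite{Sh}.

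\begin{lemma}\label{l:basis}
\leavevmode
\begin{enumerate}
\item For every set of positions $D$ there is $p_D \in m_D + F_{|D|-1}$ that vanishes at all $\tau \in \Sm_x$ with $D(\tau) \prec D$. If $D = D(\s)$ with $\s \in \Sm_x$, then $p_D(\s) \neq 0$.
\item The map $V_x(\BS(\w)) \to V_x$ is an isomorphism, and it carries $A_{2d-k}$ onto $F_d$. The $p_{D(\s)}$ with $d(\s) \leq d$ form a basis of $F_d$, and so do the $m_{D(\s)}$ with $d(\s) \leq d$.
\item This isomorphism carries $G_{k-2d-2}$ onto $F_d^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define the \emph{walk} of $D$ from $x$ as follows. Put $x_k = x$. Let $x_{j-1}$ be the longer of $x_j$ and $x_j\w_j$ if $j \in D$, and the shorter otherwise. Then $D$ is the defect set of a mask for $x$ exactly when $x_0 = 1$, and that mask is unique.

Let $x_j^-$ be the shorter of $x_j$ and $x_j\w_j$, and put
\[ c_j = \hgt(x_j^-\omega_{\w_j} - \omega_{\w_j}), \qquad p_D = \prod_{j \in D}(t_j - c_j). \]
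Suppose that $D(\tau)$ agrees with $D$ after position $j$. Then $\w^{\tau[j]} = x_j$. By \eqref{e:t}, we have $t_j(\tau) = c_j$ if $j \notin D(\tau)$, while otherwise $t_j(\tau) - c_j$ is the height of a root. Both assertions follow.

(2) By \eqref{e:product}, (S1) and (S3), the stalk of $\BS(\w)$ has one generator of degree $2d(\s)-k$ for each $\s \in \Sm_x$. Likewise the costalk has one of degree $k-2d(\s)$. Hence $\dim A_{2d-k}$ is the number of masks for $x$ with at most $d$ defects. The image of $A_{2d-k}$ contains $F_d$, and by (1) the space $F_d$ contains that many independent functions $p_{D(\s)}$. This proves (2), since $m_D \equiv p_D$ modulo $F_{|D|-1}$.

(3) Let $\partial_s f = (f-sf)/\alpha_s$. Summing over $\s_k, \s_{k-1}, \dots$ in turn gives
\[ \sum_{\s \in \Sm} \frac{\ev_\s(f_0 \otimes \cdots \otimes f_k)}{\prod_j \w^{\s[j]}\alpha_{\w_j}} = f_0\,\partial_{\w_1}\bigl(f_1\,\partial_{\w_2}(\cdots \partial_{\w_k}f_k)\bigr). \]
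So this sum vanishes on elements of polynomial degree less than $k$. Let $b$ have polynomial degree at most $d$, and let $b' \in \BS(\w)^!_x$ have degree at most $k-2d-2$. Then $bb'$ has polynomial degree less than $k$. Also $\ev_\s b' = 0$ for $\s \notin \Sm_x$, because $W$ acts faithfully on $R$. Hence $\langle \hat b, \hat b' \rangle = 0$, so $G_{k-2d-2} \subset F_d^\perp$. The dimension of each side is the number of masks for $x$ with more than $d$ defects.
\end{proof}

For each expression, fix a decomposition as in (S1). Let $\BS(\w)^+$ be the sum of the summands $B(y)(m)$ with $m \geq 1$. The following lemma is a local analogue of the way de Cataldo and Migliorini \cite{dCM} recover the perverse filtration from a Lefschetz operator.

\begin{lemma}\label{l:radical}
We have $V_x(\BS(\w)^+) = \sum_{d} \bigl(F_d \cap F_d^\perp\bigr)$.
\end{lemma}

\begin{proof}
We first show that for $B(y)$,
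\begin{equation}\label{e:opposite}
V_x(B(y)) = A_a \oplus G_{-a-1} \quad \text{for all integers } a.
\end{equation}
All generators in (S3) have degree congruent to $l(y)$ modulo $2$. If $a \not\equiv l(y)$, the statement for $a$ is therefore the same as that for $a-1$. So assume $a \equiv l(y)$, in which case $G_{-a-1} = G_{-a-2}$.

By (S3), $A_0$ is the whole space and $G_{-1} = 0$. This settles the case $a \geq -1$. Now let $a \leq -2$. Setting $\zeta = 1$ identifies $H^a$ with $A_a/G_a = A_a$, and $H^{-a-2}$ with $V_x(B(y))/G_{-a-2}$. The map between them in (S4) is induced by inclusion. It is an isomorphism, which proves \eqref{e:opposite}.

Now consider the subspace $\sum_a \bigl(A_a(B) \cap G_{-a-1}(B)\bigr)$ of $V_x(B)$, which is additive in $B$. For $B = \BS(\w)$ it equals $\sum_d (F_d \cap F_d^\perp)$, by Lemma~\ref{l:basis}. For $B = B(y)(m)$ it equals $\sum_a (A_a \cap G_{2m-a-1})$, in terms of the filtrations for $B(y)$. If $m \leq 0$, this is zero by \eqref{e:opposite}. If $m \geq 1$, it contains every $A_a \cap G_{-a}$. By \eqref{e:opposite} that space is a complement to $A_{a-1}$ in $A_a$, so we obtain all of $V_x(B)$.
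\end{proof}

The map $R(-1) \to B(s)$ that sends $1$ to $\frac12(\alpha_s \otimes 1 + 1 \otimes \alpha_s)$ induces bimodule maps
\[ \gamma_i : \BS(\w^{(i)})(-1) \to \BS(\w). \]
Identify the masks on $\w^{(i)}$ with the masks on $\w$ having $\s_i = 0$. On functions, $\gamma_i$ multiplies by $h_i$ and extends by zero. It is therefore adjoint to restriction. By \eqref{e:t} and Lemma~\ref{l:basis}(2), restriction maps $F_d(\w)$ onto $F_d(\w^{(i)})$.

\begin{lemma}\label{l:facets}
Let $\w$ be reduced and $l(x) \leq k-2$. Then for all $d \geq 0$,
\[ F_d(\w)^\perp = \sum_{i<k} \gamma_i\bigl(F_d(\w^{(i)})^\perp\bigr). \]
\end{lemma}

\begin{proof}
Taking orthogonal complements, we must show that a function $g \notin F_d$ restricts to a function outside $F_d(\w^{(i)})$ for some $i<k$. Let $e>d$ be least with $g \in F_e$. Write $g = g_0+g_1$, where $g_1 \in F_{e-1}$ and $g_0$ is a combination of the $p_{D(\tau)}$ with $d(\tau) = e$. By triangularity, the first mask $\s$ at which $g_0$ is nonzero has $e$ defects.

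Let $i$ be the position of the first zero of $\s$. This zero is plain, and $i<k$ because $l(x) \leq k-2$. Two masks for $x$ are compared in the order $\prec$ at the last position where their values differ. Hence deleting position $i$ preserves the order of the masks with value $0$ there. So the restriction of $g_0$ to $\w^{(i)}$ is also first nonzero at a mask with $e$ defects. By triangularity again, it is not in $F_{e-1}(\w^{(i)})$, and neither is the restriction of $g$.
\end{proof}

For a reduced expression $\w$, define a sub-bimodule of $\BS(\w)$ by
\begin{equation}\label{e:K}
K(\w) = \sum_{i<j} \gamma_i\bigl(\BS(\w[j]^{(i)})^+\bigr)\, \BS(\w_{j+1} \cdots \w_k).
\end{equation}
We now show that this is the kernel of the iterated projection onto $B(w)$ used in \cite{LW}. The idea that one-letter deletions account for all the lower summands comes from the linearity of Rouquier complexes \cite{EW}. We give a direct proof of what we need.

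\begin{proposition}\label{p:kernel}
There is a split surjection $\BS(\w) \to B(w)$ with kernel $K(\w)$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $\w = \w's$, and put
\[ X = \bigoplus_{i<k} \BS(\w^{(i)})(-1), \qquad X^+ = \bigoplus_{i<k} \BS(\w^{(i)})^+(-1). \]
Thus $X^+$ collects the summands $B(y)(m)$ of $X$ with $m \geq 0$. Let $\gamma : X \to \BS(\w)$ be the sum of the $\gamma_i$, so that $K(\w) = K(\w')B(s) + \gamma(X^+)$.

By induction and (S1), there is a split surjection
\[ \pi : \BS(\w) \to B(ws)B(s) = B(w) \oplus N \]
with kernel $K(\w')B(s)$. Here $N$ is a sum of bimodules $B(z)$ with $l(z) \leq k-2$. It suffices to prove that $\pi\gamma(X^+) = N$.

By (S2), the map $\pi\gamma$ kills the summands of $X^+$ with $m>0$, and on the others it is given by matrices of scalars. No summand of $X$ is $B(w)$, so $\pi\gamma(X^+) \subset N$. Suppose that the inclusion is proper. Then for some summand $B(z)$ of $N$ there is a split surjection $\theta : \BS(\w) \to B(z)$ with $\theta\gamma(X^+) = 0$.

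Apply the functor $V_z$. Since $G_{l(z)}(B(z)) \neq 0$ and $\theta$ is split, $\theta$ is nonzero on $G_{l(z)}(\BS(\w))$. All degrees in $\BS(\w)$ are congruent to $k$ modulo $2$, so $l(z) = k-2d-2$ for some $d \geq 0$. Lemmas~\ref{l:basis}(3) and~\ref{l:facets} now give
\[ G_{l(z)}(\BS(\w)) = \gamma\bigl(G_{l(z)}(X)\bigr). \]
By (S3) and the degree bound on $P_{z,y}$, each $B(y)^!_z$ is generated in degrees at least $l(z)$. Hence $G_{l(z)}(B(y)(m)) = 0$ for $m<0$, and so $G_{l(z)}(X) \subset V_z(X^+)$. This contradicts $\theta\gamma(X^+) = 0$.
\end{proof}

\begin{proposition}\label{p:span}
We have $V_x(K(\w)) = K_x$.
\end{proposition}

\begin{proof}
For a sub-bimodule $M \subset \BS(\u)$, let $M[y]$ be the space of functions $\hat b$ on $\Sm_y(\u)$ with $b \in M$. The last mask value splits $\Sm_y(\u s)$ into $\Sm_y(\u)$ and $\Sm_{ys}(\u)$. We claim that
\[ (MB(s))[y] = M[y] \oplus M[ys]. \]
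Suppose that $b \in M$ gives the functions $f$ on $\Sm_y(\u)$ and $f'$ on $\Sm_{ys}(\u)$. Then $b \otimes r \in M \otimes_{R^s} R$ gives $\hgt(yr)(f,f')$, while $b\alpha_s \otimes 1$ gives $\hgt(y\alpha_s)(f,-f')$. The claim follows because $\hgt(y\alpha_s) \neq 0$.

Apply the claim $k-j$ times. The $(i,j)$ term of \eqref{e:K} then gives a direct sum over the $(i,j)$-faces. Each face is identified with $\Sm_y(\u)$ for some $y$, where $\u = \w[j]^{(i)}$. By Lemma~\ref{l:radical}, its contribution is spanned by the functions $h_if$ with $f \in F_d(\u) \cap F_d(\u)^\perp$ for some $d$.

On the face, $\s_a$ and $h_a$ are constant for $a>j$. By \eqref{e:t} and Lemma~\ref{l:basis}(2), the restriction of $F_d(\w)$ to the face is therefore $F_d(\u)$. Moreover, the pairing of $h_if$ with any $p \in V_x$ is a fixed nonzero multiple of the pairing of $f$ with $p$ for the expression $\u$. So these functions $h_if$ are exactly the obstructions on the face.
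\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:kernel}, we have $\BS(\w) \cong K(\w) \oplus B(w)$. Together with Lemma~\ref{l:basis} and Proposition~\ref{p:span}, this gives
\begin{equation}\label{e:split}
F_d \cap K_x = A_{2d-k}(K(\w)), \qquad F_d/(F_d \cap K_x) \cong A_{2d-k}(B(w)).
\end{equation}
A nonzero function lies in $F_d$ exactly when its leading mask has at most $d$ defects. So the number of non-standard masks for $x$ with at most $d$ defects is $\dim(F_d \cap K_x)$. The number of standard ones is then $\dim A_{2d-k}(B(w))$. By (S3), this is the sum of the coefficients of $1,q,\dots,q^d$ in $P_{x,w}$.

This proves the two formulas. They imply that $\E_\w$ is bounded, that it contains $(1,\dots,1)$, and that $C(\E_\w)$ is bar-invariant.

Changing the last mask value is a bijection $\Sm_x \to \Sm_{x\w_k}$. It preserves defect sets, faces, all $t_j$, and all $h_i$ with $i<k$, and it changes the sign of $h_k$. Hence it preserves obstructions and standard masks, and $\E_\w$ is admissible.
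\end{proof}

To compare different endpoints we need one more lemma. Its proof checks the edge condition familiar from sheaves on moment graphs \cite{BM,F}.

\begin{lemma}\label{l:edge}
Let $b \in \BS(\w)$ have polynomial degree $d$, and let $x \leq y$. If $\hat b \in F_{d-1}$ on $\Sm_x$, then $\hat b \in F_{d-1}$ on $\Sm_y$.
\end{lemma}

\begin{proof}
Write $B = \BS(\w)$, and let $R_+$ be the ideal generated by $\mathfrak{h}^*$. Expanding in a homogeneous basis of $B_x$, we see that the hypothesis says that the image $b_x$ lies in $R_+B_x$. We may assume that $y = s_\beta x > x$, where $s_\beta$ is the reflection in a root $\beta$. It then suffices to prove that, for all $b \in B$,
\[ b_x = 0 \quad\text{implies}\quad b_y \in \beta B_y. \]

We use induction on $k$. If $k=0$, then $B_y = 0$. Otherwise write $\w = \w's$ and $M = \BS(\w')$. By Lemma~\ref{l:basis}(2), the maps $\ev_\s$ embed each stalk in a sum of copies of $R$. In this way $B_y$ is identified with the image of $M$ in $M_y \oplus M_{ys}$. If $b = b' \otimes 1 + b'' \otimes \omega_s$, then $b_y$ is the image of $b' + y(\omega_s)b''$. The same holds for $x$.

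Put $n = b' + x(\omega_s)b''$, so that $n$ vanishes in $M_x$ and $M_{xs}$. Since $y(\omega_s) - x(\omega_s) \in \R\beta$, we need only show that the image $\bar n$ of $n$ in $B_y$ lies in $\beta B_y$. If $y = xs$, then $\bar n = 0$. Otherwise $xs < ys$, so $\bar n \in \beta(M_y \oplus M_{ys})$ by induction. The elements $y(\alpha_s)n' \pm n'\alpha_s$ with $n' \in M$ show that $y(\alpha_s)(M_y \oplus M_{ys}) \subset B_y$. Thus $y(\alpha_s)\bar n \in \beta B_y$. As $B_y$ is free and $y(\alpha_s)$ is not proportional to $\beta$, we get $\bar n \in \beta B_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:properties}(1)--(3)]
Say that a polynomial \emph{starts at $D$} if it is $m_D$ plus a combination of monomials $m_{D'}$ with $|D'| = |D|$ and $D' \succ D$. The sets $D'$ need not be defect sets. By Lemma~\ref{l:basis}, each such $p_{D'}$ is a combination of the $p_{D(\tau)}$ with $D(\tau) \succ D$ and $d(\tau) \leq |D|$. Hence we have the following criterion.
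\begin{quote}
A mask $\s \in \Sm_x$ with $d$ defects is non-standard if and only if some $g \in K_x$ is congruent modulo $F_{d-1}$ to a polynomial that starts at $D(\s)$.
\end{quote}
By \eqref{e:split}, we may take $g = \hat b$ with $b \in K(\w)$ homogeneous of polynomial degree $d$. Indeed, terms of lower degree can be multiplied on the left by powers of a simple root without changing $\hat b$.

(1) Write $\w = \w's$. Let $\s \in \Sm_x(\w)$, and suppose that its restriction $\s'$ to $\w'$ is non-standard, with $d$ defects. We show that $\s$ is non-standard. Take $b \in K(\w')$ as above. On the masks with the same endpoint as $\s'$ we have $\hat b = f+f'$, where $f$ starts at $D(\s')$ and $f'$ is a polynomial of degree less than $d$.

Let $g \in K_x$ be the function of $b \otimes 1 \in K(\w)$. Then $e = g-f-f'$ lies in $F_d(\w)$ and vanishes at every mask for $x$ with last value $\s_k$.

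If $k \notin D(\s)$, these are the masks with no defect at $k$, and they precede all the others. So $e$ is a combination of the $p_{D(\tau)}$ with $D(\tau) \succ D(\s)$ and $d(\tau) \leq d$, and the criterion applies to $g$.

If $k \in D(\s)$, then $t_k - c_k$ vanishes at the remaining masks, so $(t_k-c_k)e = 0$. Thus $(t_k-c_k)g \equiv t_kf$ modulo $F_d$, and $t_kf$ starts at $D(\s)$. Also $(t_k-c_k)g \in K_x$, because $\tilde t_k(b \otimes 1) = (b\omega_s - \omega_sb) \otimes 1$ lies in $K(\w)$. The criterion applies again.

(2) Let $D$ be the defect set of a standard mask for $y$. By the lifting property, the maps sending $z$ to the shorter or to the longer of $z$ and $zs$ preserve Bruhat order. So the walk of $D$ from $x$ stays below the walk from $y$, and it ends at $1$. Hence $D = D(\s)$ for some $\s \in \Sm_x$, as observed in \cite{JW}.

Suppose that $\s$ is non-standard. Take $b \in K(\w)$ and $f$ starting at $D$ as in the criterion. Applying Lemma~\ref{l:edge} to $b - f(\tilde t_1,\dots,\tilde t_k)$ shows that the criterion also holds at $y$, a contradiction.

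(3) The same comparison of walks shows that the defect sets of the masks for $x$ are closed under taking subsets. So $\Sm_x$ can be listed by adding one position at a time and testing with the walk. There are at most $k^2|\Sm_x|$ nonempty faces, and only $0 \leq d \leq k$ matters. For each face and each $d$, the obstructions are the solutions of a linear system of size at most $|\Sm_x|$. The heights are integers of absolute value at most $k$, so all the entries are rational numbers of polynomial bit length. A change of basis and one more Gaussian elimination give the leading masks.
\end{proof}

\section{Patterns in masks}\label{s:patterns}

We now work in symmetric groups and ask when a bounded admissible set can be described by forbidden patterns. We begin by recovering Jones's set.

\begin{proof}[Proof of Theorem~\ref{t:properties}(4)]
Let $\s$ have the values $1,0,*$ on a central braid $ss's$. We show that $\s$ is non-standard. By part (1), we may delete all later letters. So assume $\w = \u ss's$, where by Theorem~\ref{t:jones} neither $s$ nor $s'$ occurs in $\u$. Then $D(\s) = D \cup \{k\}$ for a set $D$ of positions in $\u$.

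Let $x = \w^\s$. Every $\tau \in \Sm_x$ has $\tau_{k-1} = 0$, and $x' = \w^{\tau[k-3]}$ is independent of $\tau$. Since $s\alpha_{s'} = \alpha_{s'} + \alpha_s$, on $\Sm_x$ we have
\[ h_{k-1} = \hgt(x'\alpha_{s'}) + \tau_{k-2}\hgt(x'\alpha_s) = \hgt(x'\alpha_{s'}) - t_k. \]

The map $\BS(\u)B(s) \to \BS(\w)$ given by $b \otimes r \mapsto \gamma_{k-1}(b \otimes 1 \otimes r)$ has degree zero, and it sends $K(\u)B(s)$ into $K(\w)$. By Proposition~\ref{p:kernel} it induces a map $B(u)B(s) \to B(w)$, which is zero by (S1) and (S2). So its whole image lies in $K(\w)$. In particular $h_{k-1}m_D \in K_x$, and the leading mask of this function is $\s$.

Thus every standard mask is {\tt 10*}-avoiding. In the hexagon-avoiding case, Theorems~\ref{t:deodhar}, \ref{t:jones} and~\ref{t:main} show that both sets have $\sum_x P_{x,w}(1)$ elements, so they are equal.
\end{proof}

One further pattern is enough when hexagons are isolated from the rest of the expression. Consider the reduced expression
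\[ \hex = s_3s_5\; s_2s_4s_6\; s_1s_3s_5s_7\; s_4\; s_2s_6s_3s_5 \]
for $[46718235]$. Call a mask on $\hex$ \emph{critical} if its defects are exactly the last four positions. Let $z_0 = s_2s_3s_2s_5s_6s_5$. The special role of $z_0$ is known from Braden's appendix to \cite{WB}.

\begin{lemma}\label{l:hex}
The set $\E$ of non-critical masks on $\hex$ has $C(\E) = C'_{[46718235]}$.
\end{lemma}

\begin{proof}
Write $w = [46718235]$ and $w' = ws_5 = [46712835]$. We show that $C(\Sm) = C'_w + C'_{z_0}$, and that the critical masks contribute $C'_{z_0}$.

The element $w'$ avoids $[321]$ and is too short to contain a hexagon. By Theorem~\ref{t:jones} and \cite{KL},
\[ C(\Sm) = C'_{w'}C'_{s_5} = C'_w + \sum_{z<w',\ zs_5<z} \mu(z,w')\,C'_z. \]
Let $z$ occur in this sum. Since $s_6$ is a descent of $w'$, either $zs_6<z$ or $z = w's_6$, by \cite[(2.3.e)]{KL}. The latter element does not have $s_5$ as a descent, so $z(5)>z(6)>z(7)$. As $z \leq w'$, the value $8$ is not among the first five entries of $z$. Hence $z(8) = 8$.

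The commutativity class of $\hex$ is fixed by reversal and by $s_i \mapsto s_{8-i}$. It follows that $z(1) = 1$, and that $s_2,s_3,s_5,s_6$ are both left and right descents of $z$. If one of the values $5,6,7$ were among $z(2),z(3),z(4)$, these descents would force $z(2) = 7$, which contradicts $z \leq w$. So $z = z_0$.

Since $l(w)-l(z_0) = 8$, the coefficient of $C'_{z_0}$ is the number of masks for $z_0$ with four defects. In any mask for $z_0$, the letters $s_1$ and $s_7$ are plain-zeros and the two letters $s_4$ have the same value. If that value is $1$, then the $s_3$ and $s_5$ between them are plain-zeros and the second $s_4$ is a one-defect. By \eqref{e:count}, there are then at most three defects. If the value is $0$, we have independent masks on $s_3s_2s_3s_2s_3$ and $s_5s_6s_5s_6s_5$ for the longest elements. Each has at most two defects, with equality only for $11100$. So the coefficient is $1$.

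Now run the walk of the last four positions from an element $x$. After four steps it reaches a permutation $y$ with $y(1) = x(1)$, $y(8) = x(8)$,
\[ y(2) = \max\{x(2),x(3),x(4)\}, \qquad y(7) = \min\{x(5),x(6),x(7)\}. \]
By the lifting property, the walk ends at $1$ exactly when $y$ is below $[41672385]$, the product of the first ten letters. This forces $y(1) = 1$, $y(2) \leq 4$ and $y(8) = 8$, so $x \leq z_0$. Conversely, if $x \leq z_0$ then $y \leq z_0 \leq [41672385]$. So the critical masks contribute $q^{-7}q^4\sum_{x \leq z_0}T_x = C'_{z_0}$.
\end{proof}

\begin{theorem}\label{t:hex}
Let $\v$ be a contracted expression for a maximally-clustered hexagon-avoiding permutation. Choose disjoint consecutive factors of $\v$ of the form $s_{a+1}s_{a+7}$, where for each factor none of $s_{a+1},\dots,s_{a+7}$ occurs elsewhere in $\v$. Form $\w$ by replacing each of them by $\hex$ with its indices shifted by $a$. Then $\w$ is reduced. The {\tt 10*}-avoiding masks on $\w$ that are non-critical on every copy of $\hex$ form a bounded admissible set.
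\end{theorem}

\begin{proof}
Suppose that $s_a$ occurs exactly once in an expression. This letter is never a defect. At every stage, the first $a$ entries of the permutation lie in $\{1,\dots,a\}$, apart from at most one larger entry. So the defects among the letters $s_b$ with $b \leq a$ can be computed in the subexpression formed by those letters. The same is true for the letters with $b \geq a$.

Cut $\w$ in this way at the first and last generator of every hexagon. We obtain a sequence of pieces that are alternately subexpressions of $\v$ and hexagons. Neighboring pieces share one letter, and defects can be computed piece by piece. The pieces coming from $\v$ commute with each other, so they are reduced. Hence the mask $(1,\dots,1)$ has no defects, and $\w$ is reduced.

Let $\E$ be the stated set, and let $\s \in \E$ be proper. On each piece where $\s$ is proper we have $\delta \geq 1$. For a hexagon this follows from Lemma~\ref{l:hex}. For the other pieces, extend the mask to $\v$ by ones and use Theorem~\ref{t:jones}. Now $\delta(\s)$ is the sum of the values of $\delta$ on the pieces, minus the number of shared letters with value $0$. Each such letter joins two neighboring proper pieces, so there are fewer of these letters than proper pieces. Thus $\delta(\s) \geq 1$, and $\E$ is bounded.

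The generators of a central braid or hexagon do not occur before it, so its defects do not depend on the earlier mask values. Therefore $C(\E)$ is a product of one Kazhdan--Lusztig basis element for each central braid, each hexagon and each remaining letter. It is thus bar-invariant. Finally, $\E$ contains $(1,\dots,1)$, and its definition does not involve the last mask value.
\end{proof}

We do not claim that the set in Theorem~\ref{t:hex} is the set of standard masks, although the two have the same generating function.

Both of the pattern rules above inspect a bounded number of adjacent generators. To make this precise, take an interval of $r$ consecutive generators. The corresponding \emph{window} of a mask is the subexpression formed by the letters in that interval, each marked with its mask value and with whether it is a defect. A set of masks has \emph{width $r$} if it consists of the masks that avoid some list of such windows. The list may depend on the expression.

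\begin{theorem}\label{t:nolocal}
Let $r \geq 1$ and $n = 32r$. No reduced expression for the $[321]$-avoiding permutation $w = [(n+1) \cdots (2n)\; 1 \cdots n]$ has a bounded admissible set of masks of width $r$.
\end{theorem}

\begin{proof}
The heap of $w$ is an $n \times n$ grid whose entry $(a,b)$ is labeled $s_{n-a+b}$. In the string diagram of a mask, the strings run along the $2n$ lines of the grid in the direction of increasing coordinates. They cross at entries with value $1$ and turn at entries with value $0$. An entry is a defect exactly when its two strings have already crossed an odd number of times; see \cite{BW,J}.

Given $a_1<\dots<a_p$ and $b_1<\dots<b_p$, we can \emph{spread} a mask on the $p \times p$ grid by placing its values at the entries $(a_i,b_j)$ and placing $1$ elsewhere. The strings on unchosen lines then go straight. Every other string stays on the chosen lines, and meets each unchosen line at most once. So the entries $(a_i,b_j)$ keep their defect status, and there are no other defects. Taking $p=1$ shows that a mask with only one zero has no defects.

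Let $\E$ be bounded and admissible. We claim that $\E$ contains every mask with at most one defect. By Theorem~\ref{t:deodhar} and (S1),
\[ C(\Sm \setminus \E) = \sum_{z<w} n_zC'_z, \]
where each $n_z$ is bar-invariant with nonnegative coefficients. Suppose that the claim fails. Then for some $z$, writing $c = l(w)-l(z)$, the polynomial $q^{c/2}n_z$ has a term $q^e$ with $e \leq 1$. By symmetry it also has a term $q^{c-e}$. So there are masks for $z$ with $e$ defects and with $c-e$ defects. Both have a plain-zero, so \eqref{e:count} gives $c-e \geq 1$ and $e = 1$. The second mask therefore has a defect and only one plain-zero. Its first defect is preceded by at most one zero, which is impossible by the previous paragraph. This proves the claim.

By \cite{BW}, there is a proper mask with $\delta \leq 0$ on the $4 \times 4$ grid, which is the heap of $[56781234]$. Spread it with $a_i = 2ri$ and $b_j = 8rj$ to get a mask $\s$. Then $\delta(\s) \leq 0$, so $\s \notin \E$. The sixteen differences $b_j-a_i$ are distinct multiples of $2r$. Hence each window of $\s$ contains at most one chosen entry.

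If a window has no defect, it is also a window of a mask with at most one zero. Suppose instead that it has a defect at $(a,b)$. Take the mask that agrees with $\s$ at $(a,b)$, has value $0$ at $(a-r,b)$ and $(a,b-r)$, and has value $1$ elsewhere. This mask is spread from the $2 \times 2$ grid, and its only defect is $(a,b)$. The two added zeros lie outside the interval, so it has the same window as $\s$.

Thus every window of $\s$ is a window of some mask in $\E$, although $\s \notin \E$. So $\E$ does not have width $r$.
\end{proof}

In particular, the hexagon hypothesis in Theorem~\ref{t:jones} cannot be removed by adding finitely many forbidden windows to {\tt 10*}.

\end{document}
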